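\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The order of growth in Pugh's problem]
{On the maximum number of limit cycles for polynomial population models with bounded time-varying factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the order of growth in Pugh's problem on the equation
$x'=x^d+\sum_{j<d}a_j(t)x^j$ with $T$-periodic coefficients. Such an equation has at most $d$ limit cycles when $d\le3$. For $d\ge4$ no bound depends on $d$ alone, and the known general estimate, due to Ilyashenko, is doubly exponential in the size of the coefficients. We prove that for each $d\ge4$ and $|a_j|\le1$ the maximum number of limit cycles is $e^{\Theta(T)}$. Thus one exponential can be removed from Ilyashenko's estimate, and the other cannot. The lower bound comes from a general criterion for piecewise autonomous equations. As further applications, we show that a fixed quartic growth law with bounded seasonal harvesting can have exponentially many limit cycles, and that an exponentially small fluctuation can create exponentially many limit cycles in a two-season model.
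\end{abstract}

\maketitle

\section{Introduction and statements of main results}

A single species living in a periodic environment is commonly described by an equation
\begin{equation}\label{general}
\frac{dx}{dt}=f(t,x),\qquad t\in[0,T],
\end{equation}
where $x$ is the population size and $T$ is the period. The stable periodic solutions are the regimes in which the population can settle, and the unstable ones are the thresholds between them. In many models $f$ is a polynomial in $x$: it is quadratic for logistic growth, and cubic when an Allee effect is present. The basic question is how many periodic solutions such a model can have.

One line of work assumes that the period consists of two seasons, in each of which $f$ is independent of $t$. Xiao \cite{Xiao} proved that the logistic model with seasonal constant-yield harvesting has at most two limit cycles. Tian, Huang and Zhao \cite{THZ} extended this to unimodal growth laws. They also proved that a two-season Abel equation $x'=a(t)x^3+b(t)x^2+c(t)x$ has at most three limit cycles, which answers Pugh's problem for that class.

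A second line of work allows arbitrary dependence on time. Pugh asked whether the number of limit cycles of
\begin{equation}\label{pugh}
\frac{dx}{dt}=x^d+a_{d-1}(t)x^{d-1}+\cdots+a_1(t)x+a_0(t)
\end{equation}
is bounded in terms of $d$; see \cite{Lins,Ily02}. The bound $d$ holds for $d\le3$ \cite{Pliss,Lins}, and for every $d$ when the coefficients are small \cite{CR}. Lins Neto \cite{Lins} showed that for $d\ge4$ there is no bound in general. The size of the coefficients must therefore enter. Ilyashenko \cite{Ily00} proved that if the period is $1$ and $|a_j|<C$ with $C>1$, then the number of limit cycles is at most
\begin{equation}\label{ilyashenko}
8\exp\Big\{(3C+2)\exp\big[\tfrac32(2C+3)^d\big]\Big\}.
\end{equation}
To our knowledge, the doubly exponential order of \eqref{ilyashenko} has not been improved, and no superpolynomial lower bound in $C$ has been known.

There has also been recent progress on the related problem for planar polynomial vector fields. It includes the lower bounds of Liu, Qin and Sun \cite{LQS} and of Lundberg \cite{Lundberg}, and an announced proof of uniform finiteness \cite{OpenAI}. These results concern families with finitely many parameters, and they do not cover \eqref{pugh} with arbitrary coefficients.

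\vskip0.2cm
Our purpose is to find the true order in Pugh's problem. We show that for every $d\ge4$ the maximum number of limit cycles of \eqref{pugh}, over all $T$-periodic coefficients with $|a_j|\le1$, lies between
\[
e^{c_dT}\quad\text{and}\quad e^{C_dT}
\]
for all large $T$, where $c_d,C_d>0$. This follows from two general theorems.

We first fix some terminology. The function $f$ in \eqref{general} is measurable in $t$, analytic in $x$ and locally bounded, and solutions are absolutely continuous. Let $\varphi_t(x)$ be the solution with $\varphi_0(x)=x$, and let $P=\varphi_T$ be the Poincar\'e map. The solution is \emph{periodic} if $P(x)=x$, and it is a \emph{limit cycle} if $x$ is an isolated fixed point. Its multiplicity is the order of $x$ as a zero of $P-\mathrm{id}$. It is \emph{hyperbolic} if this order is one.

\begin{theorem}\label{upper}
Let $J$ be a compact interval, let $U=\{z\in\mathbb C:\operatorname{dist}(z,J)<1\}$, and let $T,M\ge1$. Suppose that $f$ is bounded on $[0,T]\times U$, holomorphic in $x\in U$, real for real $x$, and satisfies $|f_x|\le M$ and $|f_{xx}|\le M$. Let $I$ be a compact interval such that $\varphi_t(I)\subset J$ for all $t\in[0,T]$, and suppose that $|P(x_*)-x_*|\ge\delta>0$ for some $x_*\in I$. Then \eqref{general} has at most
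\[
\frac12\,e^{20M|J|T}\log\frac{|J|+2}{\delta}
\]
periodic solutions with initial value in $I$, counted with multiplicities.
\end{theorem}

The proof uses the growth-and-zeros method of \cite{IY,Ily00}. The gain comes from labelling a solution by its integral over the period instead of by its initial value.

The second theorem concerns piecewise autonomous equations of the following kind.

\begin{definition}\label{loop}
A \emph{passage} is a triple $(f,p,q)$, where $f$ is a real polynomial and $p,q$ are neighbouring real zeros of $f$ with $f'(p)>0>f'(q)$. Its \emph{direction} is the sign of $q-p$, and its \emph{ratio} is $r=-f'(q)/f'(p)$.

A \emph{link} from $x_0$ to $x_1$ is an equation $x'=g(t,x)$, $t\in[0,\ell]$, $\ell\ge0$, which is polynomial in $x$ with bounded measurable coefficients, and whose solution starting at $x_0$ ends at $x_1$.

A \emph{balanced loop} consists of two passages $(f_1,p_1,q_1)$ and $(f_2,p_2,q_2)$ with opposite directions and $r_1r_2=1$, a link $g_1$ from $q_1$ to $p_2$, and a link $g_2$ from $q_2$ to $p_1$.
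\end{definition}

Given a balanced loop whose links have lengths $\ell_1,\ell_2$, and a polynomial $V$, consider
\begin{equation}\label{model}
\frac{dx}{dt}=\left\{
\begin{aligned}
&f_1(x)+u(t)V(x),&&t\in[0,T_1),\\
&g_1(t-T_1,x),&&t\in[T_1,T_1+\ell_1),\\
&f_2(x),&&t\in[T_1+\ell_1,T-\ell_2),\\
&g_2(t-T+\ell_2,x),&&t\in[T-\ell_2,T].
\end{aligned}\right.
\end{equation}
We say that $P-\mathrm{id}$ \emph{alternates $N$ times} if there are points $x_0<\dots<x_N$ such that $P$ is defined on $[x_0,x_N]$ and the numbers $P(x_i)-x_i$ are nonzero with alternating signs.

\begin{theorem}\label{lower}
Fix a balanced loop with $\deg f_1\ge3$, a nonzero real polynomial $V$ with $\deg V<\deg f_1$ and $\deg V\ne1$, and an integer $k\ge0$. There is $c>0$ with the following property. For every sufficiently large $T$ one can choose $T_1$, and a smooth function $u$ with compact support in $(0,T_1)$ and $\|u\|_{C^k}\le e^{-cT}$, such that for equation \eqref{model} the function $P-\mathrm{id}$ alternates at least $e^{cT}$ times between $p_1$ and $q_1$.
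\end{theorem}

As in \cite{Lins}, the limit cycles are obtained by perturbing an equation that is close to a center. The condition $r_1r_2=1$ is the familiar condition for a hyperbolic polycycle to be neutral, and it makes the return map exponentially close to the identity. The new point is that $N$ Taylor coefficients of this map can be corrected at a cost which is only \emph{polynomial} in $N$. To see this, we work in the maximal strip of complex time on which the first passage is holomorphic. An exponentially small error then permits an exponentially large $N$.

To apply Theorem \ref{lower} to a class of models, we proceed in two steps.
\vskip0.1cm
\noindent\textbf{Step 1:} Find two passages in the class with opposite directions and reciprocal ratios.

\noindent\textbf{Step 2:} Join them by links in the class, and choose a coefficient to carry the fluctuation $u$.
\vskip0.1cm
We give three applications.

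\subsection*{Application 1}
The first and principal application is to Pugh's problem. Let $\mathcal N_d(T)$ be the supremum of the number of periodic solutions of \eqref{pugh}, counted with multiplicities, over all measurable coefficients on $[0,T]$ with $|a_j|\le1$. Let $\mathcal H_d(C)$ be the corresponding supremum for $T=1$ and $|a_j|\le C$.

\begin{theorem}\label{app1}
Let $d\ge4$. The following statements hold.
\begin{itemize}
\item[(i)] $\mathcal N_d(T)\le\exp(9d^24^dT)$ for every $T\ge1$.
\item[(ii)] For each $k\ge0$ there is $c=c(d,k)>0$ such that, for every sufficiently large $T$, some equation \eqref{pugh} has at least $e^{cT}$ positive hyperbolic limit cycles. Its coefficients are $T$-periodic trigonometric polynomials with $\|a_j\|_{C^k}\le1$. They can also be taken to be step functions with $|a_j|\le1$.
\item[(iii)] There is $c_d>0$ such that, for every sufficiently large $C$,
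\[
\exp\big(c_d\,C^{(d-1)/3}\big)\le\mathcal H_d(C)\le\exp\big(9d^24^d\,C^{d-1}\big).
\]
\end{itemize}
\end{theorem}

Statements (i) and (ii) give $\log\mathcal N_d(T)=\Theta(T)$ for every $d\ge4$. Statement (iii) is the form to be compared with \eqref{ilyashenko}. We do not determine the exact power of $C$ there. Our examples use a very large number of harmonics or steps, so we make no claim about growth in terms of these numbers.

\subsection*{Application 2}
The second application is to seasonal harvesting. Consider
\begin{equation}\label{harvest}
\frac{dx}{dt}=x(4-x)(x^2-4x+5)-h(t),\qquad 1\le h(t)\le8.
\end{equation}
The growth law is positive exactly on $(0,4)$ and has two humps. In contrast with the two-season unimodal models of \cite{Xiao,THZ}, we have the following result.

\begin{theorem}\label{app2}
There are $c,C>0$ such that, for every sufficiently large $T$, equation \eqref{harvest} has at most $e^{CT}$ limit cycles for every measurable $T$-periodic $h$. For a suitable step function $h$ it has at least $e^{cT}$ stable hyperbolic limit cycles, all lying in $(0,4)$.
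\end{theorem}

\subsection*{Application 3}
The third application shows that bounds for two-season models can be very fragile. For $d\ge4$, consider
\begin{equation}\label{two}
\frac{dx}{dt}=\left\{
\begin{aligned}
&x-x^d+u(t)x^{d-1},&&t\in[0,T_1),\\
&-x-2x^{d-2}+4x^{d-1}-x^d,&&t\in[T_1,T].
\end{aligned}\right.
\end{equation}
When $u=0$, the first season has generalized logistic growth, and the second has an Allee threshold at $x=1$.

\begin{theorem}\label{app3}
If $u=0$, then \eqref{two} has at most two periodic solutions in $(0,1)$, whatever the lengths of the seasons. On the other hand, for each $k\ge0$ there is $c>0$ such that, for every sufficiently large $T$, there are $T_1$ and a smooth $u$ with $\|u\|_{C^k}\le e^{-cT}$ for which \eqref{two} has at least $e^{cT}$ limit cycles with initial values in $(0,1)$.
\end{theorem}

Section 2 collects auxiliary results. Theorems \ref{upper} and \ref{lower} are proved in Section 3, and the three applications are treated in Section 4. The appendix contains an estimate for a Fourier transform.

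\section{Preliminaries}

\subsection{Rescaling of equation \eqref{pugh}}
The following lemma is verified by substitution.

\begin{lemma}\label{scale}
For $R>0$, the change $y=Rx$, $s=R^{1-d}t$ transforms equation \eqref{pugh} with period $T$ into an equation of the same form with period $R^{1-d}T$ and coefficients $R^{d-j}a_j(R^{d-1}s)$.
\end{lemma}

\subsection{Zeros of bounded holomorphic functions}
We use a special case of the growth-and-zeros theorem of \cite{IY}, and include the proof.

\begin{lemma}\label{jensen}
Let $\Omega\subset\mathbb C$ be the open $\rho$-neighbourhood of a real segment $\Gamma$ of length $\ell$. Let $F$ be holomorphic on $\Omega$ with $|F|\le B$, and suppose that $F(s_*)\ne0$ for some $s_*\in\Gamma$. Then $F$ has at most $\frac12e^{2\ell/\rho}\log(B/|F(s_*)|)$ zeros on $\Gamma$, counted with multiplicities.
\end{lemma}

\begin{proof}
Map $\Omega$ conformally onto the unit disc, sending $s_*$ to $0$. By the Schwarz lemma, the hyperbolic metric of $\Omega$ with curvature $-1$ has density at most $2/\rho$ on $\Gamma$. Hence the image of $\Gamma$ lies in $|w|\le\tanh(\ell/\rho)$. If there are $N$ zeros on $\Gamma$, Jensen's inequality gives $N\log\coth(\ell/\rho)\le\log(B/|F(s_*)|)$. Finally, $\log\coth v=2\operatorname{artanh}(e^{-2v})\ge2e^{-2v}$.
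\end{proof}

\subsection{Persistence of sign changes}

\begin{lemma}\label{persist}
Let $f$ be a polynomial in $x$ with bounded measurable coefficients, and suppose that $P-\mathrm{id}$ alternates $N$ times on $[x_0,x_N]$.
\begin{itemize}
\item[(i)] The same is true after any uniformly small change of the coefficients.
\item[(ii)] Let $V$ be a polynomial which is positive along the solutions starting in $[x_0,x_N]$. For almost every small $\varepsilon$, the equation $x'=f+\varepsilon V$ has at least $N$ hyperbolic limit cycles starting in $[x_0,x_N]$, and at least $\lfloor N/2\rfloor$ of them are stable.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from continuous dependence. For (ii), the variational equation gives
\[
\frac{\partial P}{\partial\varepsilon}=\int_0^TV(\varphi_t)\exp\Big(\int_t^T(f_x+\varepsilon V')\,ds\Big)dt>0.
\]
Hence $\{(x,\varepsilon):P=x\}$ is locally the graph of a smooth function of $x$. By Sard's theorem, almost every $\varepsilon$ is a regular value of these functions, and then all fixed points in $[x_0,x_N]$ are hyperbolic. By (i), each interval $(x_{i-1},x_i)$ contains one at which $P-\mathrm{id}$ passes from its sign at $x_{i-1}$ to its sign at $x_i$. These fixed points are alternately stable and unstable.
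\end{proof}

\subsection{Passages in complex time}
Let $(f,p,q)$ be a passage, and put $\lambda=f'(p)$ and $\mu=-f'(q)$. Fix a solution $X$ of $X'=f(X)$ with $X(-\infty)=p$ and $X(+\infty)=q$.

The function $\exp(\lambda\int dx/f)$ extends holomorphically to $p$ with a simple zero, and so does $\exp(-\mu\int dx/f)$ at $q$. Inverting them, we get real univalent germs $\mathcal P,\mathcal Q$ at $0$ and a number $R_0>0$ such that
\begin{equation}\label{ends}
X(\tau)=\mathcal P(e^{\lambda\tau})\ \ (\re\tau\le-R_0),\qquad
X(\tau)=\mathcal Q(e^{-\mu\tau})\ \ (\re\tau\ge R_0).
\end{equation}
Here $\mathcal P(0)=p$ and $\mathcal Q(0)=q$. The number $\mathcal P'(0)$ has the sign of $q-p$, and $\mathcal Q'(0)$ has the opposite sign. Formula \eqref{ends} extends $X$ holomorphically to two half-planes.

In the rest of this subsection $d=\deg f\ge3$, $m=d-1$, and $V$ is a nonzero real polynomial with $\deg V<d$ and $\deg V\ne1$. Put
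\begin{equation}\label{kernel}
K(\tau)=\frac{V(X(\tau))}{f(X(\tau))},\qquad \nu=\frac{d-\deg V}{m}.
\end{equation}
Then $0<\nu\le\frac32$, and $\nu$ is not an integer.

\begin{lemma}\label{strip}
There is $H\in(0,\infty)$ such that $K$ is holomorphic on $\Sigma=\{|\im\tau|<H\}$ and has the following properties.
\begin{itemize}
\item[(i)] $K$ extends holomorphically across every point of the line $\im\tau=H$, except for a finite nonempty set $\{\tau_1,\dots,\tau_n\}$. Near $\tau_j$ it has a convergent expansion
\[
K(\tau)=\sum_{l\ge0}c_{jl}(\tau-\tau_j)^{\nu+l/m},\qquad c_{j0}\ne0.
\]
\item[(ii)] For $\re\tau\le-R_0$, $K$ is a convergent series $\sum_{l\ge-1}\alpha_le^{l\lambda\tau}$. For $\re\tau\ge R_0$, it is a convergent series $\sum_{l\ge-1}\alpha'_le^{-l\mu\tau}$.
\item[(iii)] $|K(\tau)|\le Ce^{(\lambda+\mu)|\re\tau|}$ on $\Sigma$, for some constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
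Let $\Sigma=\{|\im\tau|<H\}$ be the largest strip to which $X$ extends holomorphically. By \eqref{ends} and compactness, $H>0$. By uniqueness of solutions, $f(X)$ does not vanish at any point where $X$ is holomorphic. In particular $X$ omits the values $p$ and $q$, so $H<\infty$ by Picard's theorem. Moreover $K$ is holomorphic wherever $X$ is.

Let $\im\tau_0=H$. If $X$ is bounded along some sequence in $\Sigma$ tending to $\tau_0$, then the local existence theorem extends $X$ to a disc centred at $\tau_0$. Otherwise $X(\tau)\to\infty$ as $\tau\to\tau_0$. In that case $G(X(\tau))=\tau-\tau_0$, where $G(x)=\int_\infty^xdy/f(y)$ is holomorphic at infinity with a zero of order $m$. Hence $1/X$ is a convergent power series in $(\tau-\tau_0)^{1/m}$, with zero constant term and nonzero linear term. This gives the expansion in (i).

It also shows that such points are isolated. By \eqref{ends} they satisfy $|\re\tau_0|<R_0$, so there are finitely many. There is at least one, since otherwise compactness and the symmetry $X(\bar\tau)=\overline{X(\tau)}$ would extend $X$ to a wider strip.

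Statement (ii) follows from \eqref{ends}, because $f(\mathcal P(y))=\lambda y\mathcal P'(y)$ and $f(\mathcal Q(y))=-\mu y\mathcal Q'(y)$. Since $\nu>0$, the function $K$ is continuous on the closure of $\Sigma$. Together with (ii), this proves (iii).
\end{proof}

We write $\widehat F(\xi)=\int_\R F(\tau)e^{-i\xi\tau}d\tau$ and $\partial=d/d\tau$. The next lemma says that, after a harmless modification, the Fourier transform of $K$ decays no faster than the width of the strip requires. It is proved in the appendix.

\begin{lemma}\label{fourier}
There are a real polynomial $\Pi$, of some degree $\gamma$, and constants $\beta,a_0,c_0,C>0$ such that $\kappa(\tau)=e^{-\beta\tau}\,\Pi(\partial)K(\tau)$ satisfies
\begin{align}
|\kappa(\tau)|&\le C\,(H-|\im\tau|)^{-\gamma}e^{-a_0|\re\tau|},&&\tau\in\Sigma,\label{decay}\\
|\widehat\kappa(\xi)|&\ge c_0\,e^{-H|\xi|},&&\xi\in\R.\label{nonvanish}
\end{align}
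\end{lemma}

\section{Proofs of Theorems \ref{upper} and \ref{lower}}

\subsection{The integral of a solution as a coordinate}
In the initial-value coordinate, $P$ may extend only to an exponentially thin neighbourhood of $I$. We show that in the coordinate
\[
\sigma(x)=\int_0^T\varphi_t(x)\,dt
\]
it extends to a neighbourhood of fixed width. The distortion estimate below is of Denjoy--Schwartz type \cite{Schwartz}. The mean value of a solution has served as a parameter for other purposes in \cite{MST}.

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $x\in I$, and put
\[
j(t)=\varphi_t'(x)>0,\qquad S=\sigma'(x)=\int_0^Tj(t)\,dt,\qquad R=\frac1{5MS}.
\]
Since $|dj/dt|\le Mj$ and $T,M\ge1$, we have
\[
\max j\le\min j+MS\le S/T+MS\le2MS.
\]

Let $z\in\mathbb C$ satisfy $|z-x|\le R$, and put $v(t)=\varphi_t(z)-\varphi_t(x)$. Suppose that $|v|\le2Rj$ on $[0,t_1]$. On this interval $|v|\le\frac45$, so $\varphi_t(z)$ stays in a compact subset of $U$. Also $M\int_0^{t_1}|v|\,dt\le\frac25$. Taylor's formula gives
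\[
\frac{dv}{dt}=\big(f_x(t,\varphi_t(x))+e(t)\big)v,\qquad |e(t)|\le\tfrac12M|v(t)|.
\]
Hence $|v|\le e^{1/5}Rj<2Rj$ on $[0,t_1]$. By continuity, the solution exists on all of $[0,T]$ and satisfies $|v|\le2Rj$ there.

The variational equation now yields
\[
\Big|\frac{\varphi'_t(z)}{j(t)}-1\Big|\le\exp\Big(M\int_0^T|v|\,dt\Big)-1\le e^{2/5}-1<\frac12.
\]
Therefore $|\sigma'(z)-S|\le S/2$ for $|z-x|\le R$. By Rouch\'e's theorem, $\sigma$ has a holomorphic inverse $\chi_x$, with values in this disc, on
\[
B_x=\{s:|s-\sigma(x)|<\rho\},\qquad \rho=\frac{SR}2=\frac1{10M}.
\]
The radius $\rho$ does not depend on $x$.

The map $\sigma$ is an increasing analytic diffeomorphism of $I$ onto a segment $\Gamma$, whose length is at most $|J|T$. By the identity theorem, $\chi_x$ agrees on $B_x\cap\Gamma$ with the inverse of this diffeomorphism. If two of the discs $B_x$ meet, their intersection is connected and contains a subinterval of $\Gamma$. So the functions $(P-\mathrm{id})\circ\chi_x$ define one holomorphic function $F$ on the $\rho$-neighbourhood of $\Gamma$.

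Both $z$ and $P(z)$ lie in $U$, so $|F|\le|J|+2$. Also $|F(\sigma(x_*))|\ge\delta$. The zeros of $F$ on $\Gamma$ correspond, with their multiplicities, to the periodic solutions starting in $I$. Lemma \ref{jensen} completes the proof.
\end{proof}

\subsection{The return map along a balanced loop}
We turn to Theorem \ref{lower}. For the $i$-th passage we use the notation $X_i,\lambda_i,\mu_i,\mathcal P_i,\mathcal Q_i$ of Subsection 2.4. The objects $K,H,\Sigma,\Pi,\beta,\kappa$ are those attached to the first passage and to $V$. Constants may depend on the loop, on $V$ and on $k$.

Shift time so that the first season of \eqref{model} is $[-L,L]$. In that season we write $x=X_1(t+\zeta)$, which turns the equation into
\begin{equation}\label{zeta}
\frac{d\zeta}{dt}=u(t)K(t+\zeta).
\end{equation}
Let $S$ be the length of the season in which $x'=f_2(x)$.

\begin{lemma}\label{return}
There are constants $a,C>0$ and $S_0\in\R$ with the following property. For large $L$ and $S=2\lambda_1L/\mu_2+S_0$, there is a holomorphic function $\Theta$ on $|\re\zeta|<L/2$, real on the real axis, such that
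\[
|\Theta(\zeta)-\zeta|\le Ce^{-aL},
\]
and such that for real $\zeta$ the last three parts of \eqref{model} carry $X_1(L+\zeta)$ to $X_1(-L+\Theta(\zeta))$.
\end{lemma}

\begin{proof}
Let $A_i$ be the transition map of the link $g_i$. It is holomorphic near $q_i$, and $A_i'(q_i)>0$. The passages have opposite directions, so $\mathcal Q_1'(0)$ and $\mathcal P_2'(0)$ have the same sign, as do $\mathcal Q_2'(0)$ and $\mathcal P_1'(0)$. Hence
\[
\mathcal P_2^{-1}\circ A_1\circ\mathcal Q_1(y)=c_1ye^{E_1(y)},\qquad
\mathcal P_1^{-1}\circ A_2\circ\mathcal Q_2(y)=c_2ye^{E_2(y)},
\]
where $c_1,c_2>0$ and the $E_i$ are real holomorphic germs vanishing at $0$.

Put $y_1=e^{-\mu_1(L+\zeta)}$. The first link carries $X_1(L+\zeta)=\mathcal Q_1(y_1)$ to $X_2(\tau)$, where
\[
\lambda_2\tau=\log c_1-\mu_1(L+\zeta)+E_1(y_1).
\]
The next season carries this point to $\mathcal Q_2(y_2)$, with $y_2=e^{-\mu_2(\tau+S)}$. Choose $S$ by
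\[
\mu_2S=2\lambda_1L+\log c_2-r_2\log c_1.
\]
The condition $r_1r_2=1$ means that $r_2\mu_1=\lambda_1$. Therefore
\[
c_2y_2=\exp\big(\lambda_1(\zeta-L)-r_2E_1(y_1)\big).
\]
The second link thus ends at $X_1(-L+\Theta(\zeta))$, where
\[
\Theta(\zeta)=\zeta+\lambda_1^{-1}\big(E_2(y_2)-r_2E_1(y_1)\big).
\]
For complex $\zeta$ with $|\re\zeta|<L/2$, these formulas give $|y_1|\le e^{-\mu_1L/2}$ and $|y_2|\le Ce^{-\lambda_1L/2}$. So they are valid for large $L$, and the lemma holds with $a=\frac12\min(\lambda_1,\mu_1)$.
\end{proof}

\subsection{Prescribing $N$ Taylor coefficients at polynomial cost}
For $N\ge2$, the symbol $N^{O(1)}$ denotes a quantity bounded by a fixed power of $N$. The function
\[
w=w(\zeta)=\tanh\frac{\pi\zeta}{4H}
\]
maps $\Sigma$ conformally onto the unit disc. Put
\[
D_N=\{\zeta\in\Sigma:|w|\le1-1/N\},\qquad \varrho(\zeta)=e^{\beta\zeta}(1-w^2).
\]
We have $\zeta=\frac{2H}\pi\log\frac{1+w}{1-w}$ and $\big|\arg\frac{1+w}{1-w}\big|\le2\arctan|w|\le\frac\pi2-(1-|w|)$. Hence on $D_N$,
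\begin{equation}\label{DN}
|\re\zeta|\le\frac{2H}\pi\log(2N),\qquad H-|\im\zeta|\ge\frac{2H}{\pi N},\qquad \frac1{|\varrho|}\le N^{O(1)}.
\end{equation}

Let $\mathcal E_N$ be the space of real polynomials in $w$ of degree at most $N$. For $Q\in\mathcal E_N$, let $\|Q\|$ be the sum of the absolute values of its coefficients. If $F$ is holomorphic near $D_N$ and real on the real axis, let $J_NF\in\mathcal E_N$ be the Taylor polynomial of $F/\varrho$ in the variable $w$ at $w=0$. Since $(1-1/N)^{-N}\le4$, Cauchy's estimates and \eqref{DN} give
\begin{equation}\label{jet}
\|J_NF\|\le N^{O(1)}\sup_{D_N}|F|.
\end{equation}
The first-order effect of $u$ in \eqref{zeta} is
\[
\mathcal Lu(\zeta)=\int_\R u(t)K(t+\zeta)\,dt.
\]

\begin{lemma}\label{control}
There is $A>0$ such that, for every $N\ge2$, there is a linear map $Q\mapsto u_Q$ from $\mathcal E_N$ to the real smooth functions supported in $[-A\log N,A\log N]$, satisfying
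\[
\|u_Q\|_{C^k}\le N^{O(1)}\|Q\|,\qquad \|J_N\mathcal Lu_Q-Q\|\le\tfrac14\|Q\|.
\]
\end{lemma}

\begin{proof}
Put $F(\zeta)=(1-w^2)Q(w)$. Since $dw/d\zeta=\frac\pi{4H}(1-w^2)$, every derivative has the form
\[
F^{(j)}=(1-w^2)Q_j(w),\qquad \|Q_j\|\le C_jN^j\|Q\|,
\]
where $Q_j$ is a polynomial. The function $w$ is holomorphic near the closure of $\Sigma$. On that closure $|w|\le1$, and $1-w^2$ decays exponentially as $|\re\zeta|\to\infty$. Moving the line of integration to $\im\zeta=\pm H$, we obtain
\[
|\widehat F(\xi)|\le C_jN^j\|Q\|\,(1+|\xi|)^{-j}e^{-H|\xi|},\qquad j\ge0.
\]

By \eqref{nonvanish}, the exponential factors cancel in the quotient $\widehat F/\widehat\kappa$. Thus
\[
\psi(t)=\frac1{2\pi}\int_\R\frac{\widehat F(\xi)}{\widehat\kappa(\xi)}\,e^{-i\xi t}\,d\xi
\]
is a real smooth function, depending linearly on $Q$, and $\|\psi^{(l)}\|_\infty\le C_lN^{l+2}\|Q\|$ for all $l\ge0$. Fubini's theorem and Fourier inversion give
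\begin{equation}\label{exact}
\int_\R\psi(t)\kappa(t+\zeta)\,dt=F(\zeta)
\end{equation}
for real $\zeta$. By \eqref{decay} both sides are holomorphic on $\Sigma$, so \eqref{exact} holds on $\Sigma$.

Let $A\ge3$. Take a smooth function $\chi$, with $0\le\chi\le1$, which is supported in $|t|\le A\log N$ and equals $1$ for $|t|\le A\log N-1$. Its derivatives can be bounded independently of $A$ and $N$. Define
\[
u_Q=\Pi(-d/dt)\big[e^{-\beta t}\chi(t)\psi(t)\big].
\]
Integration by parts and \eqref{exact} yield
\begin{align*}
\mathcal Lu_Q(\zeta)&=e^{\beta\zeta}\int_\R\chi(t)\psi(t)\kappa(t+\zeta)\,dt\\
&=\varrho(\zeta)Q(w)-e^{\beta\zeta}\int_\R(1-\chi(t))\psi(t)\kappa(t+\zeta)\,dt.
\end{align*}
By \eqref{decay} and \eqref{DN}, the last term is at most $N^{O(1)-a_0A}\|Q\|$ on $D_N$, where the exponent $O(1)$ does not depend on $A$. In view of \eqref{jet}, the second assertion holds once $A$ is large enough. With this $A$ fixed, $e^{-\beta t}\le N^{\beta A}$ on the support of $\chi$, and the first assertion follows from the bounds on $\psi^{(l)}$.
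\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose $S$ as in Lemma \ref{return}. The period $T=2L+S+\ell_1+\ell_2$ is then an increasing affine function of $L$, so every large $T$ occurs. Put
\[
\eta=e^{-aL/2},\qquad N=\lfloor e^{\theta L}\rfloor,
\]
where $\theta>0$ is a small constant. The exponents $O(1)$ below do not depend on $\theta$. We take $\theta$ so small that, for large $L$, we have $A\log N<L$, the set $D_N$ lies in $|\re\zeta|<L/4$, and each of the finitely many factors $N^{O(1)}$ that occur is at most $\eta^{-1/2}$.

\vskip0.1cm
\emph{The nonlinear remainder.} Let $\|Q\|\le\eta$ and $u=u_Q$. Suppose that $|t|\le A\log N$ and that $\zeta$ is within distance $H/(\pi N)$ of $D_N$. Lemma \ref{strip}(iii), \eqref{DN} and Cauchy's estimate give
\[
|K(t+\zeta)|+|K'(t+\zeta)|\le N^{O(1)}.
\]
Hence a solution of \eqref{zeta} starting in $D_N$ moves by at most $N^{O(1)}\eta$, and so it stays within distance $H/(\pi N)$ of its initial value. Let $\Phi_Q$ be the transition map of \eqref{zeta} from $-L$ to $L$. It is holomorphic near $D_N$, and inserting the preceding bound into the integral form of \eqref{zeta} gives
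\[
|\Phi_Q(\zeta)-\zeta-\mathcal Lu_Q(\zeta)|\le N^{O(1)}\eta^2,\qquad\zeta\in D_N.
\]

In the coordinate $x=X_1(-L+\zeta)$, the Poincar\'e map of \eqref{model} is $\Theta\circ\Phi_Q$. Put $\Delta_Q=\Theta\circ\Phi_Q-\mathrm{id}$. Since $e^{-aL}=\eta^2$, Lemmas \ref{return} and \ref{control} and inequality \eqref{jet} give, for large $L$,
\begin{equation}\label{almost}
\|J_N\Delta_Q-Q\|\le\tfrac14\eta+N^{O(1)}\eta^2\le\tfrac12\eta\qquad\text{whenever }\|Q\|\le\eta.
\end{equation}

\vskip0.1cm
\emph{Prescribing the Taylor polynomial.} Let $Q^*\in\mathcal E_N$ satisfy $\|Q^*\|\le\eta/2$. By \eqref{almost}, the continuous map $Q\mapsto Q^*+Q-J_N\Delta_Q$ sends the ball $\|Q\|\le\eta$ into itself. By Brouwer's theorem there is $Q$ in this ball with
\begin{equation}\label{prescribed}
J_N\Delta_Q=Q^*.
\end{equation}

\vskip0.1cm
\emph{The sign changes.} Now fix $L$, and hence $N$. Let $\mathsf T_N$ be the Chebyshev polynomial of degree $N$, and take
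\[
Q^*(w)=\varepsilon^{N+1/2}\,\mathsf T_N(w/\varepsilon).
\]
Then $\|Q^*\|\to0$ as $\varepsilon\to0^+$, so \eqref{prescribed} can be solved for all small $\varepsilon>0$. The functions $\Delta_Q/\varrho$ with $\|Q\|\le\eta$ are uniformly bounded on $D_N$. Consequently
\[
\Delta_Q/\varrho=Q^*(w)+O(\varepsilon^{N+1})\qquad\text{for }|w|\le\varepsilon,
\]
with a constant independent of $\varepsilon$. At the points $w=\varepsilon\cos(i\pi/N)$, $i=0,\dots,N$, we have $Q^*=(-1)^i\varepsilon^{N+1/2}$. Since $\varrho>0$ on the real axis, $\Delta_Q$ has alternating signs at these points when $\varepsilon$ is small.

The function $X_1$ is strictly monotone and takes its values between $p_1$ and $q_1$. So $P-\mathrm{id}$ alternates $N$ times there. Finally, $\|u_Q\|_{C^k}\le N^{O(1)}\eta\le e^{-aL/4}$. As $T$ is an affine function of $L$, the theorem follows.
\end{proof}

\begin{remark}
Taking $Q^*=0$ in \eqref{prescribed} gives a periodic solution at which $P-\mathrm{id}$ vanishes to order greater than $e^{cT}$. So the largest possible multiplicity of a single limit cycle of \eqref{pugh}, with $d\ge4$ and $|a_j|\le1$, is also $e^{\Theta(T)}$.
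\end{remark}

\section{Applications to single-species models}

\subsection{Application 1}
We first prove the upper bound.

\begin{proof}[Proof of Theorem \ref{app1}(i)]
Let $f$ be the right-hand side of \eqref{pugh}, with $|a_j|\le1$. For $x\ge2$,
\begin{equation}\label{escape}
f(t,x)\ge x^d-\frac{x^d-1}{x-1}\ge1.
\end{equation}
Hence no periodic solution reaches $2$. The substitution $x\mapsto-x$, combined with time reversal when $d$ is even, preserves the class of equations. So all periodic solutions lie in $(-2,2)$.

Take any finite collection of periodic solutions, and let $x_-$ be the smallest of their initial values. Consider the solution which equals $3$ at time $T$. In backward time it stays above $\varphi_t(x_-)$, and by \eqref{escape} it never exceeds $3$. It therefore exists on $[0,T]$. Let $x_+$ be its initial value.

By \eqref{escape} and $T\ge1$ we have $x_+\le2$, so $P(x_+)-x_+\ge1$. The interval $I=[x_-,x_+]$ contains all the chosen initial values, and its solutions stay in $J=[-2,3]$.

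For complex $|x|\le4$ we have $|f_x|\le d\,4^d/3$ and $|f_{xx}|\le d^24^d/12$. So Theorem \ref{upper} applies with $M=d^24^d/12$ and $\delta=1$. It gives the bound
\[
\tfrac12\log7\cdot\exp\big(\tfrac{25}3d^24^dT\big)\le\exp(9d^24^dT).\qedhere
\]
\end{proof}

For the lower bounds we construct a balanced loop of equations
\begin{equation}\label{three}
\frac{dx}{dt}=x^d+a_{d-1}(t)x^{d-1}+a_{d-2}(t)x^{d-2}+a_{d-3}(t)x^{d-3}.
\end{equation}

\textbf{Step 1:} Find the passages.

Since $d\ge4$, there is $b>8$ with $(b-8)/(b-1)=2^{7-2d}$. Put
\[
f_1=x^{d-2}(x-1)(x-2),\qquad f_2=x^{d-3}(x-1)(x-8)(x-b).
\]
Then $(f_1,2,1)$ and $(f_2,1,8)$ are passages with opposite directions. Their ratios are
\[
r_1=2^{2-d},\qquad r_2=8^{d-3}\,\frac{b-8}{b-1}=2^{d-2},
\]
so $r_1r_2=1$.

\textbf{Step 2:} Choose the links and the fluctuation.

Let $\vartheta$ be a smooth function on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. The equation $g_1=(1-\vartheta)f_1+\vartheta f_2$ keeps $x=1$ fixed, so it is a link from $q_1=1$ to $p_2=1$.

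Let $y(t)$ be a smooth positive path from $8$ to $2$ which is constant near both ends of $[0,1]$. Put
\[
g_2=(1-\vartheta)f_2+\vartheta f_1+e(t)x^{d-1},\qquad
e=\frac{y'-(1-\vartheta)f_2(y)-\vartheta f_1(y)}{y^{d-1}}.
\]
Then $y$ solves $x'=g_2$, so $g_2$ is a link from $q_2=8$ to $p_1=2$. The function $e$ vanishes near both ends. We take $V=x^{d-1}$.

\begin{proof}[Proof of Theorem \ref{app1}(ii) and (iii)]
With these choices, \eqref{model} has the form \eqref{three}, and its coefficients are smooth and periodic. Theorem \ref{lower} gives, for each large $T$, such an equation for which $P-\mathrm{id}$ alternates at least $e^{cT}$ times in $(1,2)$. The $C^k$ norms of the coefficients are bounded independently of $T$. The solutions concerned are positive, because $x=0$ is a solution.

Approximate the three coefficients by trigonometric polynomials in the $C^k$ norm, or uniformly by step functions, and apply Lemma \ref{persist}. We obtain equations \eqref{three} with at least $e^{cT}$ positive hyperbolic limit cycles. Their coefficients are bounded, in the respective norm, by a constant $B\ge1$ independent of $T$. Lemma \ref{scale} with $R=1/B$ reduces this bound to $1$ and multiplies the period by $B^{d-1}$. This proves (ii).

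For (iii), apply Lemma \ref{scale} to the same equations with $R^{d-1}=T$. The period becomes $1$. Only the three coefficients in \eqref{three} are present, so the new coefficients are bounded by $BT^{3/(d-1)}$. The choice $T=(C/B)^{(d-1)/3}$ gives the lower bound. Finally, Lemma \ref{scale} with $R=1/C$ gives $\mathcal H_d(C)\le\mathcal N_d(C^{d-1})$ for $C\ge1$, and the upper bound follows from (i).
\end{proof}

\subsection{Application 2}
Write $g(x)=x(4-x)(x^2-4x+5)$. In the variable $y=x-2$ we have $g=4+3y^2-y^4$.

\textbf{Step 1:} Find the passages.

The polynomial $f_1=g-2$ has exactly two real zeros $2\pm b$, where $b^2=(3+\sqrt{17})/2$ and $1<b<2$. It is positive between them. The polynomial $f_2=g-6=-(y^2-1)(y^2-2)$ is negative for $1<x<3$. Thus $(f_1,2-b,2+b)$ and $(f_2,3,1)$ are passages with opposite directions. Both have ratio $1$, because $g$ is even in $y$.

\textbf{Step 2:} Choose the links and the fluctuation.

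A path $x(t)$ solves \eqref{harvest} when $h=g(x(t))-x'(t)$. Take the two affine paths on $[0,1]$ from $2+b$ to $3$ and from $1$ to $2-b$. Along both we have $2\le g\le\frac{25}4$ and $-1<x'<0$. They therefore define links with $2\le h\le\frac{29}4$. We take $V=1$.

\begin{proof}[Proof of Theorem \ref{app2}]
Theorem \ref{lower} gives a piecewise continuous $h$ with $\frac32\le h\le\frac{15}2$ for which $P-\mathrm{id}$ alternates at least $e^{cT}$ times. Approximate $h$ uniformly by a step function and apply Lemma \ref{persist}. After decreasing $c$, we obtain at least $e^{cT}$ stable hyperbolic limit cycles with $1\le h\le8$. Outside $(0,4)$ the right-hand side of \eqref{harvest} is at most $-1$, so every periodic solution lies in $(0,4)$.

After time reversal, \eqref{harvest} has the form \eqref{pugh} with $d=4$ and coefficients bounded by $21$. By Lemma \ref{scale} it has at most $\mathcal N_4(21^3T)$ periodic solutions. The upper bound now follows from Theorem \ref{app1}(i).
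\end{proof}

\subsection{Application 3}
Put $f_1=x-x^d$ and $G=2x^{d-2}(1-x)^2$. In the second season of \eqref{two} the growth law is $f_2=-f_1-G$.

\textbf{Step 1:} Find the passages.

Since $d\ge4$, the polynomial $G$ vanishes to order at least two at both $0$ and $1$, and it is positive between them. Hence $(f_1,0,1)$ and $(f_2,1,0)$ are passages with opposite directions and ratios $d-1$ and $1/(d-1)$.

\textbf{Step 2:} Choose the links and the fluctuation.

Here $q_1=p_2$ and $q_2=p_1$, so both links can have length zero. We take $V=x^{d-1}$.

\begin{proof}[Proof of Theorem \ref{app3}]
The second assertion is Theorem \ref{lower} for this loop. The periodic solutions are isolated because $P-\mathrm{id}$ is analytic and does not vanish identically.

For the first assertion we adapt the argument used for the harvesting model in \cite{THZ}. Let $\phi$ be the time-$T_1$ map of $x'=f_1(x)$. On $(0,1)$ it is increasing, with $\phi(x)>x$ and $\phi'=f_1(\phi)/f_1$. A solution starting at $x\in(0,1)$ is periodic exactly when
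\[
W(x):=\int_x^{\phi(x)}\frac{dz}{f_1(z)+G(z)}=T-T_1.
\]
We have
\[
f_1(x)W'(x)=\Lambda(\phi(x))-\Lambda(x),\qquad \Lambda=\frac{f_1/G}{1+f_1/G}.
\]
The function
\[
\frac{f_1}{G}=\frac{1+x+\dots+x^{d-2}}{2x^{d-3}(1-x)}
\]
is a series in powers of $x$ with positive coefficients. It is therefore strictly convex in $\log x$, and it tends to infinity at both ends of $(0,1)$. So $\Lambda$ decreases strictly up to some point $x^*$ and increases strictly after it.

It follows that $\Lambda(\phi(x))-\Lambda(x)$ is negative when $\phi(x)\le x^*$, positive when $x\ge x^*$, and strictly increasing in between. Hence $W'$ has exactly one zero, and $W$ takes each value at most twice.
\end{proof}

\section{Appendix}

\subsection{The Fourier transform estimate in Lemma \ref{fourier}}

\begin{proof}[Proof of Lemma \ref{fourier}]
Number the singular points in Lemma \ref{strip} so that $\re\tau_1<\dots<\re\tau_n$. Near each $\tau_j$ we use the branch $-\frac{3\pi}2<\arg(\tau-\tau_j)<\frac\pi2$. Choose $\beta_0>\mu$ so large that
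\begin{equation}\label{dominate}
|c_{10}|e^{-\beta\re\tau_1}\ge2\sum_{j>1}|c_{j0}|e^{-\beta\re\tau_j}\qquad\text{for all }\beta\ge\beta_0.
\end{equation}
Take an integer $l_0\ge2$ with $l_0\lambda>\beta_0+1$, and put
\[
\Pi(s)=\prod_{l=-1}^{l_0-1}(s-l\lambda),\qquad \gamma=\deg\Pi=l_0+1\ge3.
\]

By Lemma \ref{strip}(ii), the function $\Pi(\partial)K$ is $O(e^{l_0\lambda\re\tau})$ as $\re\tau\to-\infty$ and $O(e^{\mu\re\tau})$ as $\re\tau\to+\infty$. For bounded $\re\tau$, Cauchy's estimates bound it by $C(H-|\im\tau|)^{-\gamma}$. Hence \eqref{decay} holds for every $\beta\in[\beta_0,\beta_0+1]$. Moreover
\[
\mathcal K(s)=\int_\R\Pi(\partial)K(\tau)\,e^{-s\tau}\,d\tau
\]
is holomorphic for $\mu<\re s<l_0\lambda$, and $\widehat\kappa(\xi)=\mathcal K(\beta+i\xi)$.

Fix $\beta\in[\beta_0,\beta_0+1]$. We estimate $\mathcal K(\beta-i\xi)$ as $\xi\to+\infty$. By Lemma \ref{strip} and compactness, there is $\epsilon>0$ such that $K$ extends holomorphically to $0\le\im\tau\le H+\epsilon$, cut along the vertical segments $[\tau_j,\tau_j+i\epsilon]$.

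Move the line of integration to $\im\tau=H+\epsilon$, leaving a loop $\mathcal C_j$ around each cut. The loop runs down the left side of the cut, around the circle $|\tau-\tau_j|=1/\xi$, and up the right side. The horizontal parts contribute $O(e^{-(H+\epsilon)\xi})$.

Put $\alpha=\nu-\gamma$ and $\omega=\nu(\nu-1)\cdots(\nu-\gamma+1)$. On $\mathcal C_j$,
\[
e^{-\beta\tau}\,\Pi(\partial)K(\tau)=\omega\,c_{j0}\,e^{-\beta\tau_j}(\tau-\tau_j)^\alpha+O\big(|\tau-\tau_j|^{\alpha+1/m}\big).
\]
The substitution $z=i\xi(\tau-\tau_j)$ and Hankel's formula for $1/\Gamma$ give
\[
\int_{\mathcal C_j}(\tau-\tau_j)^\alpha e^{i\xi(\tau-\tau_j)}\,d\tau=\frac{2\pi i}{\Gamma(-\alpha)}\,(i\xi)^{-\alpha-1}(1+o(1)).
\]
The same substitution shows that the error term contributes $O(\xi^{-\alpha-1-1/m}e^{-H\xi})$ to $\mathcal K(\beta-i\xi)$. Therefore
\[
\mathcal K(\beta-i\xi)=\frac{2\pi i\,\omega}{\Gamma(-\alpha)}\,(i\xi)^{-\alpha-1}e^{-H\xi}\Big(\sum_{j=1}^nc_{j0}\,e^{-\beta\tau_j}e^{i\xi\re\tau_j}+o(1)\Big).
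\]

The constant in front is nonzero, because $\nu$ is not an integer. By \eqref{dominate}, the modulus of the sum is at least $\frac12|c_{10}|e^{-\beta\re\tau_1}$. Also $-\alpha-1=\gamma-\nu-1>0$. Since $\mathcal K(\bar s)=\overline{\mathcal K(s)}$, we conclude that $|\mathcal K(\beta+i\xi)|\ge e^{-H|\xi|}$ for all sufficiently large $|\xi|$.

In particular $\mathcal K$ does not vanish identically, so it has at most countably many zeros. Choose $\beta\in[\beta_0,\beta_0+1]$ such that none of them lies on the line $\re s=\beta$. Then \eqref{nonvanish} holds for all real $\xi$, by continuity.
\end{proof}

\end{document}
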